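# Trapezoid Cover and an Approximation Scheme for Scheduling on Multiple Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study preemptive scheduling with migration of $n$ jobs on $m$ identical machines. All jobs are available at time 0, and each pays its own non-decreasing function of its completion time. The best known guarantee is the $O(1)$ approximation of Bansal and Batra. We give a deterministic $(1+\varepsilon)$ approximation in quasi-polynomial time, for every $m$ and arbitrary job sizes. Even for one machine, such a scheme was known only for quasi-polynomially bounded data.

The problem amounts to covering demands on a line by trapezoids. Earlier schemes cut the line at a point, and their running time grows with the number of size scales. We cut out an interval chosen according to the slack of a near-optimal solution, so that almost all of the cost matters on only one side of the cut.

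We also prove two limits. A polynomial-time approximation scheme would solve 3SAT with $s$ clauses in time $2^{\tilde O(s^{2/3})}$. With arbitrary release times, the problem is as hard to approximate as Set Cover.

## 1 Introduction

Bansal and Batra [5] gave an $O(1)$ approximation for the General Scheduling Problem (GSP) on multiple machines. The input consists of $m$ identical machines and $n$ jobs released at time 0. Job $j$ has a size $p_j$ and a non-decreasing cost function $f_j\ge 0$. Jobs may be preempted and migrated, but cannot run on two machines at once. The objective is to minimize $\sum_j f_j(c_j)$, where $c_j$ is the completion time of $j$.

For one machine, Bansal and Pruhs [7] obtained a constant ratio, which Cheung et al. [9] reduced to $4+\varepsilon$. Höhn et al. [13] gave a quasi-polynomial time approximation scheme (QPTAS) for the special case UFP-cover, and Antoniadis et al. [2] extended it to GSP on one machine. Both schemes need quasi-polynomially bounded numbers. So does the recent quasi-polynomial time $(2+\varepsilon)$ approximation of Armbruster et al. [3] for one machine with release times.

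For multiple machines, Moseley [16] gave an $O(\log\log nP)$ approximation, where $P$ is the ratio of the largest to the smallest size. To our knowledge, the unspecified constant of [5] has not been improved, even in quasi-polynomial time. For arbitrary release times, [5] raises the problem of finding a good LP relaxation.

### 1.1 Our Results

Let $N$ denote the input length. Our main result is the following.

**Theorem 1.1.** *For every fixed $\varepsilon>0$, GSP on any number of machines with identical release times has a deterministic $(1+\varepsilon)$ approximation running in time $2^{O_\varepsilon(\log^7 n)}\,N^{O(1)}$.*

| Machines | Ratio | Time | Input numbers | Source |
|---|---|---|---|---|
| 1 | $4+\varepsilon$ | polynomial | arbitrary | [9] |
| 1 | $1+\varepsilon$ | quasi-polynomial | quasi-polynomial | [2] |
| any | $O(1)$ | polynomial | arbitrary | [5] |
| any | $1+\varepsilon$ | quasi-polynomial | arbitrary | Theorem 1.1 |

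**Cutting according to slack.** We reduce GSP, with loss $1+\varepsilon$, to covering points by chains of nested trapezoids. The recursion follows the tradition of [6, 13] and of separator-based schemes such as [1]. Paying for rounding errors with a few extra items is an idea from [13]. In [3], such slack is used to force choices and to let one subproblem serve another through polylogarithmically many artificial constraints. We use these ideas too. For the packing version of UFP, the bounded-data assumption was removed in [8].

Our new ingredient is the cut (Lemmas 3.4 and 3.5). It handles the sloped sides of the trapezoids, which are what distinguishes many machines from one. It also never groups jobs by size.

**Polynomial time.** One would like Theorem 1.1 to hold in polynomial time. The next result is evidence that it does not.

**Theorem 1.2.** *There is a constant $\varepsilon_0>0$ such that, for every $\theta\ge1$, a $(1+\varepsilon_0)$ approximation for GSP in time $2^{O(\log^\theta N)}$ would solve 3SAT with $s$ clauses in time $2^{\tilde O(s^{2\theta/3})}$. Moreover, a PTAS for GSP would refute the Parameterized Inapproximability Hypothesis (PIH).*

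PIH [15] asserts the following for some constant $\eta>0$. No algorithm running in time $f(k)\cdot\mathrm{poly}(\text{input})$ distinguishes satisfiable binary constraint systems on $k$ variables from those in which every assignment violates an $\eta$ fraction of the constraints.

Refutations of the Exponential Time Hypothesis have been announced (see the discussion in [4]), so we do not assume it and state an explicit implication instead. Excluding a PTAS requires only one of two assumptions: PIH, or that 3SAT has no $2^{\tilde O(s^{2/3})}$-time algorithm.

**Release times.** The hypothesis of identical release times cannot be dropped from the theorem of [5].

**Theorem 1.3.** *With arbitrary release times, GSP is NP-hard to approximate within $(1-\varepsilon)\ln m$ for every $\varepsilon>0$, and within $c\log n$ for some $c>0$.*

We do not improve the constant achievable in polynomial time. We also leave open whether a PTAS exists for fixed $m$.

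### 1.2 Preliminaries

As in [5], sizes are positive integers and time is slotted. Let $V=\sum_j p_j$. The functions $f_j$ are integer-valued on $\{0,\dots,V\}$ and can be evaluated in polynomial time. No job finishes at time 0, so we set $f_j(0)=0$.

**Deadlines.** It suffices to choose deadlines that can be met, since a maximum flow computation then gives a schedule in polynomial time [14]. Put $\omega_j(c,b)=\min(p_j,\max(c-b,0))$.

**Theorem 1.4** ([16]; see [5, Theorem 2.1]). *Integer deadlines $c_j\in[0,V]$ can all be met if and only if, for $b=0,\dots,V$,*
$$\sum_j\omega_j(c_j,b)\ \ge\ V-mb. \tag{1}$$

By piecewise linearity, this is equivalent to (1) for all real $b\ge0$. It is also equivalent to (1) at $0$ and at the positive numbers among the $c_j$ and $c_j-p_j$.

**Trapezoids.** The *trapezoid* with *tips* $u\le u'$ and *height* $0\le h\le(u'-u)/2$ is the function $b\mapsto\max(0,\min(b-u,\,h,\,u'-b))$. For $d\le d'$,
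$$\omega_j(d',b)-\omega_j(d,b)=\big|[b,b+p_j]\cap[d,d']\big|. \tag{2}$$
This is the trapezoid with tips $d-p_j$ and $d'$ and height $\min(p_j,d'-d)$. Its slope changes only at $d$, $d'$, $d-p_j$ and $d'-p_j$.

### 1.3 Organization and Overview

Section 2 reduces GSP to chain cover. Section 3 gives a QPTAS for chain cover, which proves Theorem 1.1. Section 4 proves Theorems 1.2 and 1.3. A routine PCP manipulation is deferred to Appendix A.

## 2 GSP as a covering problem

The trapezoid view of (1) is from [5], where passing to a pure covering problem costs a constant factor. We avoid that loss by keeping consecutive deadlines of a job together in groups of bounded cost ratio, as is done for one machine in [3].

**Chains.** A *chain* $j$ has a size $p_j$, deadlines $d_{j,0}\le\dots\le d_{j,r_j}$, integer costs $0=w_j(0)<\dots<w_j(r_j)$, and an integer *weight* $W_j\ge1$. Its *option* $t$ has cost $w_j(t)$ and *profile*
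$$g_{j,t}(b)=\big|[b,b+p_j]\cap[d_{j,0},d_{j,t}]\big|.$$
The *residual* of option $t$ is the trapezoid $g_{j,r_j}-g_{j,t}$. The *knots* of the chain are the numbers $d_{j,t}$ and $d_{j,t}-p_j$. All its profiles and residuals are affine on any interval with no knot in its interior.

The chain is *$\Lambda$-regular* if it has at most $\Lambda$ knots, $w_j(r_j)\le W_j$, and $w_j(t)-w_j(t-1)\ge W_j/\Lambda$ for all $t\ge1$.

**The chain cover problem.** We are given $\Lambda$-regular chains and a finite set $E$ of integer points with demands $D(e)$. A solution $\sigma$ picks an option $\sigma_j$ for each chain so that $\sum_j g_{j,\sigma_j}(e)\ge D(e)$ for all $e\in E$. We minimize $\sum_j w_j(\sigma_j)$. A chain is *used* if $\sigma_j>0$.

**Lemma 2.1.** *Let $0<\varepsilon\le1$. In polynomial time, GSP reduces to $O(\varepsilon^{-2})$ chain cover instances with $\Lambda=2^{O(1/\varepsilon^2)}$, in which the number of chains, the number of points and all weights are at most $\mathrm{poly}(n/\varepsilon)$. From $\alpha$-approximate solutions to these instances we obtain a schedule of cost at most $(\alpha(1+\varepsilon)^2+\varepsilon)\,\mathrm{OPT}$.*

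*Proof.* By binary search and Theorem 1.4, compute the least $\lambda$ such that some schedule has $f_j(c_j)\le\lambda$ for all $j$. Then $\lambda\le\mathrm{OPT}\le n\lambda$, and we may assume $\lambda>0$. Put
$$\mu=\varepsilon\lambda/n,\qquad v_0=0,\qquad v_{i+1}=\lfloor(1+\varepsilon)v_i\rfloor+1 .$$
Let $I$ be the last index with $v_I\le n^2/\varepsilon$. For $0\le i\le I$, let $c_{j,i}$ be the latest time $c\le V$ with $f_j(c)<\mu v_{i+1}$.

Let $r=\lceil\varepsilon^{-2}\rceil$. We build one instance for each $s\in[r]$. Cut the list $1,\dots,I$ after every index congruent to $s$ modulo $r$. For each job $j$ and each resulting block $i,\dots,i'$, create a chain of size $p_j$ with deadlines $c_{j,i-1},c_{j,i},\dots,c_{j,i'}$, costs $0,v_i,\dots,v_{i'}$, and weight $v_{i'}$. For $i\ge1$ we have $(1+\varepsilon)v_i<v_{i+1}\le3v_i$, so the chains are regular with $\Lambda=3^{r+1}/\varepsilon$. Let $E$ consist of $0$ and the positive knots, and set
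$$D(b)=V-mb-\sum_j\omega_j(c_{j,0},b).$$

Given a cover, assign to job $j$ the deadline $c_{j,i}$, where $i$ is the highest index selected by one of its used chains ($i=0$ if there is none). The intervals $[d_0,d_t]$ selected by its chains do not overlap and lie in $[c_{j,0},c_{j,i}]$. By (2), condition (1) holds on $E$, so the deadlines can be met. Since $f_j(c_{j,i})\le\mu((1+\varepsilon)v_i+1)$, a cover of cost $x$ gives a schedule of cost at most $(1+\varepsilon)\mu x+\varepsilon\lambda$.

Conversely, let $c_j^*$ be optimal deadlines, and define $i_j$ by $\mu v_{i_j}\le f_j(c_j^*)<\mu v_{i_j+1}$. Then $i_j\le I$ and $c_{j,i_j}\ge c^*_j$. Select index $i_j$, together with the last option of every earlier chain of job $j$. This is a cover. Averaged over $s$, job $j$ pays
$$v_{i_j}+\frac1r\sum_{i<i_j}v_i\ \le\ v_{i_j}+\frac{v_{i_j}}{r\varepsilon}\ \le\ (1+\varepsilon)v_{i_j},$$
where we used $\varepsilon v_i\le v_{i+1}-v_i$. So some instance has optimum at most $(1+\varepsilon)\mathrm{OPT}/\mu$. ∎

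## 3 An approximation scheme for chain cover

Fix $\Lambda$ and $\varepsilon\le 1$. Hidden constants may depend on them. Let $M\ge2$ bound the number of chains, the number of points and all weights. With Lemma 2.1, the next theorem gives Theorem 1.1.

**Theorem 3.1.** *Chain cover has a $(1+\varepsilon)$ approximation running in time $2^{O(\log^7M)}N^{O(1)}$.*

**Side constraints.** For the recursion, we allow an instance to have constraints $\sum_j a_j(\sigma_j)\ge A$, with integers $0=a_j(0)\le a_j(1)\le\dots\le 4M$ and $0\le A\le4M^2$.

To *advance* a chain to option $t$, we pay $w_j(t)$ and delete its earlier options. We then subtract the cost, profile and coefficients of option $t$ from those of the remaining options. We reduce the demands and right-hand sides accordingly, stopping the latter at 0. The weight is unchanged, and the chain stays regular.

Chain $j$ has *class* $i$ if $2^i\le W_j<2^{i+1}$. There are at most $L=\lfloor\log_2M\rfloor+1$ classes.

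**Lemma 3.2.** *Let $0<\delta<1$. There is $H_0=O(L^2/\delta^2)$ with the following property. For an instance $\mathcal I$ with $|E|\ge2$ and $H$ side constraints, we can list $M^{O(H+H_0)}$ candidates. Each consists of a payment and two instances $\mathcal I_1,\mathcal I_2$, each with at most $5|E|/6$ points, $M$ chains and $H+H_0$ side constraints. If $\mathcal I$ is feasible and $\mathrm{opt}(\mathcal I)>0$, then for some candidate:*

1. *any solutions of $\mathcal I_1$ and $\mathcal I_2$ combine into a solution of $\mathcal I$ whose cost is at most the payment plus their costs;*
2. $\text{payment}+\mathrm{opt}(\mathcal I_1)+\mathrm{opt}(\mathcal I_2)\le(1+3\delta)\,\mathrm{opt}(\mathcal I)$.

We describe this candidate in terms of an optimal solution $\sigma^*$ of cost $B$, and count the guesses afterwards.

### 3.1 Creating slack

Put
$$K=\lceil6L\Lambda^2/\delta\rceil+5,\qquad \beta=\frac{\delta B}{6LK}.$$
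By regularity, the chains used by $\sigma^*$ have total weight at most $\Lambda B$.

**Heavy chains.** At most $\Lambda B/\beta$ used chains have weight above $\beta$. Advance these to their options in $\sigma^*$, and then delete all chains of weight above $\beta$. From now on $W_j\le\beta$.

**Gaps.** We choose integers $\min E=z_0<\dots<z_k=\max E+1$, with $k\le K$. *Gap* $c$ is $J_c=[z_{c-1},z_c]$, and it *holds* the points of $E$ in $[z_{c-1},z_c)$. We require two properties.

- **(G1)** Each gap holds at most $\max(1,|E|/3)$ points.
- **(G2)** For each gap, the chains used by $\sigma^*$ that have a knot in its interior weigh at most $\delta B/(6L)$ in total.

Five gaps suffice for (G1). For (G2), give every knot of a used chain $j$ the mass $W_j$. The total mass is at most $\Lambda^2B$. Sweep from left to right, and cut at a knot whenever the mass collected since the last cut exceeds $\delta B/(6L)$. This adds at most $6L\Lambda^2/\delta$ cuts.

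**Buying chains.** For each gap $c$, class $i$ and slope $s\in\{-1,0,1\}$, consider the class-$i$ chains whose residual under $\sigma^*$ is affine on $J_c$ with slope $s$ and is not identically zero there. These residuals are parallel on $J_c$, so they are totally ordered.

- If the chains weigh at least $\beta$ in total, *buy* them from the top until the weight bought reaches $\beta$. Let $\ell_{c,i,s}$ be the residual on $J_c$ of the last one bought.
- Otherwise buy all of them, and let $\ell_{c,i,s}=0$.

Let $\sigma'$ be $\sigma^*$ with every bought chain raised to its last option. Define the non-negative affine function
$$\gamma_c=\sum_{i,s}2^{-i}\,\ell_{c,i,s}\qquad\text{on }J_c.$$
Call an option of a class-$i$ chain *tame* if its residual $G$ has the following property: whenever $G$ is affine on a gap $J_c$ with slope $s$, we have $G\le\ell_{c,i,s}$ on $J_c$.

**Claim 3.3.** *The bought chains weigh at most $\delta B$. Every option of $\sigma'$ is tame. The solution $\sigma'$ satisfies the side constraints, and it covers each point $e$ held by gap $c$ to extent at least $D(e)+\beta\gamma_c(e)/2$.*

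*Proof.* There are at most $3LK$ triples $(c,i,s)$, and each buys weight at most $2\beta$. This gives the first statement.

A bought chain has residual 0. Any other chain keeps its residual, which lies below the relevant $\ell_{c,i,s}$ by construction. So all options are tame.

The side constraints are monotone, so they still hold. If $\ell_{c,i,s}\neq0$, then the triple bought at least $\beta/2^{i+1}$ chains, and each adds at least $\ell_{c,i,s}$ on $J_c$. For fixed $c$, different triples buy different chains. Summing gives the coverage bound. ∎

**Forced options.** Advance every chain to its first tame option. This step depends only on the gaps and the functions $\ell_{c,i,s}$. By Claim 3.3, it never passes the option chosen by $\sigma'$. We keep the names $D$ and $\sigma'$ in the updated instance.

Let $G_j$ be the profile of the last option of chain $j$ in this instance. It equals the residual of the tame option, and it dominates all profiles of $j$.

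A class-$i$ chain $j$ is *low* on gap $c$ if $G_j\le2^i\gamma_c$ on $J_c$. In that case all its profiles are at most $W_j\gamma_c$ there. By tameness,
$$G_j\text{ is affine on }J_c\quad\Longrightarrow\quad j\text{ is low on gap }c. \tag{3}$$

### 3.2 A balanced cut

Let $\tau_c=\min_{J_c}\gamma_c$, and put $\tau_0=\tau_{k+1}=0$.

**Lemma 3.4.** *There are $0\le a<b\le k+1$ such that $\tau_c\ge\max(\tau_a,\tau_b)$ for all $a<c<b$, and the gaps $c$ with $a<c<b$ together hold between $|E|/6$ and $2|E|/3$ points.*

*Proof.* Start with $(a,b)=(0,k+1)$. While more than $2|E|/3$ points are held strictly between $a$ and $b$, choose $c\in(a,b)$ minimizing $\tau_c$. Replace $(a,b)$ by whichever of $(a,c)$ and $(c,b)$ encloses more points. This preserves the condition on $\tau$.

If $|E|\ge3$, then by (G1) the last step leaves at least $\frac12(2|E|/3-|E|/3)=|E|/6$ points. If $|E|=2$, it leaves one point. ∎

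Call the gaps strictly between $a$ and $b$ *inner*, and all others *outer*. Let $X$ consist of the following gaps, whenever they exist:

- the gaps $a$ and $b$;
- for each class $i$ and each $z\in\{a,b\}$, the last gap $c<z$ with $\ell_{c,i,1}=0$, and the first gap $c>z$ with $\ell_{c,i,-1}=0$.

Then $|X|\le4L+2\le6L$.

**Lemma 3.5.** *A chain with no knot in the interior of any gap of $X$ is low on all inner gaps or on all outer gaps.*

*Proof.* Let the chain have class $i$, and write $G=G_j$. Suppose it is not low on some inner gap and not low on some outer gap. Call these two gaps $c<c'$. By (3), neither is $a$ or $b$. So some $z\in\{a,b\}$ satisfies $c<z<c'$, and $G$ is affine on $J_z$. We consider its slope there.

*Slope 0.* If $G=0$ on $J_z$, then $G$ vanishes on one whole side of $J_z$, so the chain is low on $c$ or on $c'$. Otherwise $G$ equals its maximum on all of $J_z$. By (3), this maximum is at most $2^i\tau_z$. By Lemma 3.4, the chain is then low on every inner gap. Both cases are contradictions.

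*Slope 1.* Up to the right end of $J_z$ we have $G(e)=\max(e-u,0)$, where $u$ is the left tip. By (3), $G$ is not affine on $J_c$, so $u$ lies in the interior of $J_c$. Hence $G$ has slope 1 on each gap $x\in\{c+1,\dots,z\}$, and tameness gives $\ell_{x,i,1}\ne0$ for these gaps.

If also $\ell_{c,i,1}\neq0$, then this function has slope 1 and is non-negative on $J_c$. This gives $\ell_{c,i,1}(e)\ge e-z_{c-1}\ge G(e)$, so the chain would be low on $c$.

Therefore $c$ is the last gap before $z$ with $\ell_{c,i,1}=0$. Thus $c\in X$, and the knot $u$ lies in its interior, a contradiction.

*Slope $-1$.* This is symmetric, using the right tip and the gap $c'$. ∎

### 3.3 The two subproblems

Side 1 consists of the inner gaps, and side 2 of the outer gaps. A chain that is low on all gaps of side 2 is *owned* by side 1. Any other chain that is low on all gaps of side 1 is owned by side 2. The remaining chains are *shared*.

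A chain owned by one side is *foreign* to the other, and it is low on all gaps of that other side. We now summarize the contribution of foreign chains by a few side constraints.

**Cells.** The chains used by $\sigma'$ weigh at most $\Lambda B+\delta B\le2\Lambda B$. Sweeping as for (G2), subdivide the gaps into closed *cells* so that, for each cell, the chains used by $\sigma'$ with a knot in its interior weigh at most $\beta/4$. There are at most $K+8\Lambda^2B/\beta=O(L^2/\delta^2)$ cells.

Let $Q$ be a cell in gap $c$. Let $F_Q$ be the set of chains that are foreign to its side and have no knot in the interior of $Q$. Put $\rho=\beta\gamma_c/(4M)$. For each endpoint $z$ of $Q$ and each $j\in F_Q$, define
$$a_j(t)=\lfloor g_{j,t}(z)/\rho(z)\rfloor,\qquad A_{Q,z}=\sum_{j\in F_Q}a_j(\sigma'_j).$$
If $\rho(z)=0$, then $g_{j,t}(z)=0$ by lowness, and we set $a_j(t)=0$. Lowness and $W_j\le\beta$ also give $a_j(t)\le4M$. So
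$$\sum_{j\in F_Q}a_j(\sigma_j)\ge A_{Q,z} \tag{4}$$
is a legal side constraint. Let $\pi_Q$ be the affine function on $Q$ that takes the value $\rho(z)A_{Q,z}$ at each endpoint $z$.

**Claim 3.6.** *If $\sigma$ satisfies (4) at both endpoints of $Q$, then its foreign chains contribute at least $\pi_Q$ on $Q$. Under $\sigma'$, they contribute at most $\pi_Q+\beta\gamma_c/2$ on $Q$.*

*Proof.* The total contribution of $F_Q$ is affine on $Q$, so it suffices to bound it at the endpoints. There, (4) shows that it is at least $\pi_Q$. Under $\sigma'$ it is at most $\pi_Q+M\rho=\pi_Q+\beta\gamma_c/4$.

The other foreign chains used by $\sigma'$ weigh at most $\beta/4$, and each contributes at most $W_j\gamma_c$. Together they add at most $\beta\gamma_c/4$. ∎

**The instances.** For $x\in\{1,2\}$, the instance $\mathcal I_x$ has the following data.

- Its chains are those owned by side $x$, and a copy of every shared chain.
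- Its points are those held by side $x$. Point $e$ has demand $D(e)-\pi_Q(e)$, where $Q$ is a cell of its gap containing it.
- It has the constraints (4) for all cells of the *other* side. These involve only chains owned by side $x$.
- It has a part of each old side constraint. The right-hand side is split as $A=A^{(1)}+A^{(2)}$, and shared chains get zero coefficients in $\mathcal I_2$. We take $A^{(1)}$ to be the smaller of $A$ and the contribution under $\sigma'$ of the chains of $\mathcal I_1$.

The payment is the total paid when advancing chains.

*Proof of Lemma 3.2.* Given solutions of $\mathcal I_1$ and $\mathcal I_2$, give each shared chain the later of its two options. The old side constraints hold by monotonicity. A point $e$ receives at least $D(e)-\pi_Q(e)$ from the chains of its own instance, and at least $\pi_Q(e)$ from foreign chains by Claim 3.6. This proves property 1.

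By Claims 3.3 and 3.6, the restriction of $\sigma'$ is feasible for each $\mathcal I_x$. Including the payment, $\sigma'$ costs at most $B+\delta B$. Only the shared chains that it uses are paid for twice. Each of these was bought, or was used by $\sigma^*$ and, by Lemma 3.5, has a knot inside a gap of $X$. By Claim 3.3 and (G2), their total weight is at most
$$\delta B+|X|\cdot\frac{\delta B}{6L}\le2\delta B.$$
This proves property 2. Lemma 3.4 gives the bound on the number of points.

The candidate is determined by:

- the integer $B\le M^2$;
- the used heavy chains and their options;
- the endpoints of gaps and cells, each a knot, a point of $E$, or $\max E+1$;
- the functions $\ell_{c,i,s}$, each zero or named by a chain and an option;
- the numbers $A_{Q,z}$ and $A^{(1)}$.

These are $O(H+L^2/\delta^2)$ items, each with $M^{O(1)}$ possible values. We enumerate them all, discarding guesses for which a step is undefined or a stated size bound fails. ∎

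### 3.4 The recursion

*Proof of Theorem 3.1.* Let $h=\lceil\log_{6/5}M\rceil$ and $\delta=\varepsilon/(6h)$. We solve an instance as follows.

If the zero-cost solution is feasible, return it. If $|E|\le1$, solve the instance exactly by dynamic programming over the chains. A state records the cost so far and the left-hand sides of the side constraints, truncated at their right-hand sides. For each state we store the largest possible coverage of the single point. With $H$ side constraints there are $M^{O(H+1)}$ states.

Otherwise, apply Lemma 3.2 and solve both instances of every candidate recursively. Return the cheapest combined solution that is feasible, or report failure if there is none.

The recursion has depth at most $h$. By induction, the approximation ratio is at most $(1+3\delta)^h\le e^{\varepsilon/2}\le1+\varepsilon$.

We have $H_0=O(\log^4M)$, so every instance has $O(\log^5M)$ side constraints. Each call therefore makes $2^{O(\log^6M)}$ recursive calls, and the total is $2^{O(\log^7M)}$. Along a branch, each demand is reduced by integers and by at most $h$ rationals $\pi_Q(e)$. These rationals have polynomial length and do not depend on the demands, so all arithmetic takes polynomial time. ∎

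## 4 Lower bounds

Notation is local to this section.

### 4.1 Realizing trapezoid cover

In *trapezoid cover*, we choose a cheapest subset of given trapezoids whose sum meets the demands at given points. All data are integers, and heights and costs are positive.

**Lemma 4.1.** *Given a trapezoid cover instance and an integer $C>0$, we can build in polynomial time a GSP instance with the following property. For every $x<2C$, there is a schedule of cost at most $x$ if and only if there is a cover of cost at most $x$.*

*Proof.* Let there be $k$ trapezoids, and put
$$\Phi(b)=\max\big(0,\ \max_e\,(D(e)-k|b-e|)\big).$$
A sum of the trapezoids is non-negative and $k$-Lipschitz. So it meets the demands exactly when it dominates $\Phi$. Scale both axes by $2k$, making the breakpoints of $\Phi$ integers. Translate so that $\Phi$ and all trapezoids vanish outside an interval $[0,T]$ with integer $T$.

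Take $m=2k$. For a trapezoid with tips $u,u'$ and height $h$, create a job of size $h$ with *base interval* $[u,u+h]$. It costs 0 up to time $u+h$, the cost of the trapezoid up to time $u'$, and $2C$ afterwards.

Cut $[0,T]$ at the breakpoints of $\Phi$ and at the ends of these base intervals. On a piece covered by $\nu$ base intervals, add $m+\Phi'-\nu\ge0$ further jobs, where $\Phi'$ is the slope of $\Phi$ there. Each has that piece as its base interval and the length of the piece as its size. It costs 0 up to the end of the piece and $2C$ afterwards.

Give each job the end $d_j$ of its base interval as its deadline. Then $p_j-\omega_j(d_j,b)$ is the length of the part of that interval before $b$. Hence $V-mb-\sum_j\omega_j(d_j,b)$ equals $\Phi(b)$ on $[0,T]$ and is negative afterwards. Also $V=mT\ge T$. By (2), moving a deadline from $u+h$ to $u'$ adds exactly the corresponding trapezoid to the left side of (1). The lemma follows from Theorem 1.4. ∎

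### 4.2 Proof of Theorem 1.2

A *link system* has nodes $v$ with non-empty label sets $\Sigma_v\subseteq[q]$, where $q\ge2$, and $L$ links, each joining two distinct nodes. An end of a link is a *port*. A port $\pi$ at node $v$ carries a map $\varphi_\pi:\Sigma_v\to[q]$. A labeling *satisfies* a link if the values of its two ports sum to at most $q+1$. Node $v$ has $d_v$ ports, with $1\le d_v\le\Delta$.

The $\eta$-*gap problem* is to distinguish systems in which some labeling satisfies every link from those in which every labeling violates at least $\eta L$ links. Appendix A proves the following.

**Lemma 4.2.** *For some constants $\eta>0$ and $\Delta$, 3SAT with $s$ clauses reduces in time $2^{\tilde O(s^{2/3})}$ to the $\eta$-gap problem with $L$ and $\log q$ both $\tilde O(s^{2/3})$. Under PIH, for some constants $\eta>0$ and $\Delta$, the $\eta$-gap problem has no $f(L)q^{O(1)}$-time algorithm.*

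**Lemma 4.3.** *For all $\eta>0$ and $\Delta$ there is $\varepsilon_0\in(0,1)$ with the following property. In time $2^{O(L\log 2L)}q^{O(1)}$, a link system can be mapped to a trapezoid cover instance and a number $C$. If all links can be satisfied, there is a cover of cost $C$. If every labeling violates $\eta L$ links, every cover costs more than $(1+\varepsilon_0)C$.*

Lemmas 4.1–4.3 together give Theorem 1.2. It remains to prove Lemma 4.3.

The construction uses the two sides of a trapezoid differently. Near the origin, rising trapezoids contribute almost equally, so what matters is their number. Far from the origin, what matters is their height. These two quantities can be ordered independently, which lets us wire arbitrary pairs of nodes together. Within a node we use exact sums, in the spirit of the W[1]-hardness of UFP-cover [10].

**Scales.** Number the ports $1,\dots,2L$ so that the ports of each node are consecutive. The smaller port of a link is its *low* port, and the other is its *high* port. Number the links in increasing order of their low ports. Put
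$$\kappa=3\Delta,\qquad C=2L+\kappa\sum_v d_v(2d_v+1)=O(L),\qquad N_\ell=(16C)^\ell .$$
Write $N_\pi=N_\ell$ for both ports $\pi$ of link $\ell$. The number of trapezoids will be at most $k=2LqN_L+4Lq$. Put
$$\Gamma=16k^2q^{2\Delta},\qquad H(\pi,y)=\Gamma^{(q+2)\pi-y},\qquad R=H(2L+1,0).$$

**Points.** For each link $\ell$ with low port $\pi$, and each $y\in[q]$, there is a *left point* $x=H(\pi,y)$ with demand $\frac34N_\ell\,x$.

The *right points* occupy the positions $10R,20R,\dots$. They are listed node by node, in decreasing order of port numbers. For a node with ports $\pi_1>\dots>\pi_d$, list
$$s_{2i-1},\ z_{\pi_i,1},\ \dots,\ z_{\pi_i,q},\ s_{2i}\qquad\text{for }i=1,\dots,d,$$
followed by two points $t^+$ and $t^-$. Their demands are
$$D(s_g)=(g-\tfrac12)R,\qquad D(z_{\pi_i,y})=(2i-1)R,\qquad D(t^+)=2dR,\qquad D(t^-)=dR .$$

A trapezoid *begins at* a right point $z$ if its left tip is $z-3R$, and *ends at* $z$ if its right tip is $z+3R$. All heights will be below $2R$, so the corresponding sloped sides fall between consecutive right points.

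**Bundles.** For each port $\pi$ and each *option* $y\in[q]$, create $N_\pi$ identical trapezoids of cost $1/N_\pi$ and height $H(\pi,y)$, ending at $z_{\pi,y}$. If $\pi$ is a low port, their left tip is $H(\pi,q+1)$. If $\pi$ is a high port whose link has low port $\pi'$, their left tip is $H(\pi',q+1-y)$.

**Selectors.** For a node $v$ with ports $\pi_1>\dots>\pi_d$, put $U=H(\pi_d,q+2)$. The node has $2d$ *groups*. For each group $g\in\{2i-1,2i\}$ and label $\sigma\in\Sigma_v$, define
$$\xi_g(\sigma)=(-1)^gN_{\pi_i}H\big(\pi_i,\varphi_{\pi_i}(\sigma)\big)+U\sigma\big(q^g\mathbf 1_{g<2d}-q^{g-1}\mathbf 1_{g>1}\big).$$
Create a *selector* with cost $\kappa(2d+1-g)$, height $R+\xi_g(\sigma)$, and right tip $t^-+R/2-\xi_g(\sigma)$. If $g=2i-1$, it begins at $s_{2i-1}$. If $g=2i$, it begins at the point following $z_{\pi_i,\varphi_{\pi_i}(\sigma)}$.

A selector contributes $R+\xi_g(\sigma)$ at $t^+$ and $R/2-\xi_g(\sigma)$ at $t^-$. It contributes nothing at left points or at points of other nodes.

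Every bundle height and every $|\xi_g(\sigma)|$ is at most $2kH(2L,1)\le R/(8k)$. All numbers have $O(qL\log\Gamma)$ bits, and multiplying all costs and $C$ by $N_L$ makes the costs integral. So the construction takes the stated time.

We record one identity. Suppose a node uses one selector from each group, all with label $\sigma$, and put $y=\varphi_{\pi_i}(\sigma)$. By telescoping, at each point $z_{\pi_i,y'}$ with $y'\le y$ these selectors contribute
$$(2i-1)R-N_{\pi_i}H(\pi_i,y)+U\sigma q^{2i-1}. \tag{5}$$

**Claim 4.4.** *If a labeling satisfies every link, there is a cover of cost $C$.*

*Proof.* In each group take the selector with the label of the node. At each port $\pi$, let $y_\pi$ be its value, and take the $N_\pi$ trapezoids of option $y_\pi$. The cost is $C$.

The points $s_g$ are covered because the offsets $\xi$ are small. The points $t^\pm$ are covered because the offsets of a node sum to 0. A point $z_{\pi_i,y'}$ is covered by (5) and the bundle if $y'\le y_{\pi_i}$, and by $2i$ selectors otherwise.

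Consider a left point $x=H(\pi,y)$ of a link with low port $\pi$ and high port $\pi'$. If $y\ge y_\pi$, each chosen trapezoid of $\pi$ contributes at least $(1-1/\Gamma)x$. Otherwise $y\le y_\pi-1\le q-y_{\pi'}$, and each chosen trapezoid of $\pi'$ contributes at least that much. ∎

Now fix a cover of cost at most $2C$. Call a node *good* if the cover has exactly one selector from each of its groups.

**Claim 4.5.** *The selectors chosen at a node with $d$ ports cost at least $\kappa d(2d+1)$, and at least $\kappa$ more if the node is not good. At a good node they all have the same label $\sigma$. For each port $\pi$ of a good node, the cover contains at least $N_\pi$ trapezoids of $\pi$ with option at least $\varphi_\pi(\sigma)$.*

*Proof.* Let $n_g$ be the number of chosen selectors in groups $1,\dots,g$. Bundles and offsets together contribute at most $R/8$ at $s_g$, so $n_g\ge g$. The selectors cost $\kappa\sum_g n_g$. This gives the first statement.

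Let the node be good, with chosen labels $\sigma_1,\dots,\sigma_{2d}$, and put $\Xi=\sum_g\xi_g(\sigma_g)$. Only bundles of ports below $\pi_d$ reach $t^\pm$, and they contribute at most $kU/\Gamma<U$. The demands at $t^+$ and $t^-$ therefore force $|\Xi|<U$. As $U$ divides $\Xi$, we get $\Xi=0$.

For some integer $Z$,
$$\Xi/U=\Gamma^2Z+\sum_{g<2d}(\sigma_g-\sigma_{g+1})q^g .$$
The last sum has absolute value below $q^{2d}<\Gamma^2$, so it vanishes. Each of its coefficients has absolute value below $q$, so they all vanish. Thus the labels agree.

Finally, consider $z_{\pi,y}$ with $y=\varphi_\pi(\sigma)$. The last term of (5) and the bundles of ports below $\pi$ together contribute at most $(q^{2\Delta}/\Gamma^2+k/\Gamma^3)H(\pi,y)<H(\pi,y)$. The only other bundle trapezoids present are those of $\pi$ with option at least $y$, each of height at most $H(\pi,y)$. By (5), more than $N_\pi-1$ of them are needed. ∎

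**Claim 4.6.** *The chosen bundle trapezoids of a link between good nodes cost at least $2$. If the labels of these nodes violate the link, they cost at least $5/2$.*

*Proof.* The first statement follows from Claim 4.5.

Let link $\ell$ be violated. Let its low port $\pi$ have value $y$ and its high port have value $y'$, so that $y+y'\ge q+2$. Then $y\ge2$. Consider the left point $x=H(\pi,y-1)$, to which each trapezoid contributes at most $x$.

- Links after $\ell$ contribute nothing, since their left tips exceed $x$.
- Links before $\ell$ have at most $2CN_{\ell-1}=N_\ell/8$ chosen trapezoids, by the cost bound.
- Low-port trapezoids of $\ell$ with option at least $y$ contribute at most $kx/\Gamma\le N_\ell x/8$ in total.
- High-port trapezoids of $\ell$ with option at least $y'$ have left tip at least $x$, so they contribute nothing.

The demand is $\frac34N_\ell x$. So link $\ell$ has at least $N_\ell/2$ chosen trapezoids besides those counted in Claim 4.5. ∎

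*Proof of Lemma 4.3.* Claim 4.4 gives the first assertion. Suppose every labeling violates $\eta L$ links, and take a cover of cost at most $2C$ with $b$ nodes that are not good. Label the good nodes as in Claim 4.5 and the others arbitrarily. At most $\Delta b$ links touch a node that is not good. By Claims 4.5 and 4.6, the cost is at least
$$(C-2L)+\kappa b+2(L-\Delta b)+\tfrac12(\eta L-\Delta b)\ \ge\ C+\eta L/2 .$$
Since $C=O(L)$, this exceeds $(1+\varepsilon_0)C$ for a small constant $\varepsilon_0$. ∎

### 4.3 Arbitrary release times

*Proof of Theorem 1.3.* Take a Set Cover instance with elements $1,\dots,m$ and $K$ sets whose union is everything. We use $m$ machines and put $L_e=(K+1)^e$.

Divide a time interval $[0,T]$ into consecutive windows, one for each set $S$. The window of $S$ consists of one block $(S,e)$ of length $L_e$ for each $e\in S$. There are three kinds of jobs.

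- The *set job* of $S$ is released at the start of its window, and its size is the length of the window. It costs 1 if it finishes after the window ends.
- Block $(S,e)$ has $m-e$ *fillers* of size $L_e$, released at its start and due at its end.
- The *element job* $a_e$ is released at 0 and due at $T$. Its size is $L_e$ plus the total length of all blocks $(S,e')$ with $e'>e$.

A late filler or element job costs $K$. All jobs cost 0 when on time.

Given a set cover, postpone the jobs of the chosen sets until after $T$. In each block $(S,e)$, run the fillers and $a_1,\dots,a_{e-1}$. This leaves one machine, which runs the set job if $S$ is not chosen. For each $e$, pick a chosen set $S\ni e$ and run $a_e$ on the spare machine in block $(S,e)$. The cost equals the size of the cover.

Conversely, take a schedule of cost below $K$, so that only set jobs are late. Suppose an element $e$ lies in no set whose job is late. The jobs $a_1,\dots,a_e$ have total size
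$$\sum_{\text{blocks }(S,e')}\min(e,e'-1)\,L_{e'}+\sum_{i\le e}L_i .$$
In block $(S,e')$ they can use at most $\min(e,e'-1)$ machines, with one more only if the job of $S$ is late and $e'\le e$. By the choice of $e$, the latter requires $e'<e$. The extra capacity is thus at most $K\sum_{e'<e}L_{e'}<L_e$, which is not enough. So the late set jobs form a cover. For a schedule of cost at least $K$, take all the sets.

The reduction therefore preserves approximation ratios, and it creates polynomially many jobs. Dinur and Steurer [12] proved that, for every $\varepsilon>0$, Set Cover is NP-hard to approximate within $1-\varepsilon$ times the natural logarithm of the instance size. Both claims follow. ∎

## References

1. A. Adamaszek, A. Wiese. Approximation schemes for maximum weight independent set of rectangles. FOCS 2013.
2. A. Antoniadis, R. Hoeksma, J. Meißner, J. Verschae, A. Wiese. A QPTAS for the general scheduling problem with identical release dates. ICALP 2017.
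3. A. Armbruster, L. Rohwedder, A. Wiese. A $(2+\varepsilon)$-approximation algorithm for the general scheduling problem in quasipolynomial time. arXiv:2511.16536.
4. E. Bampis, B. Escoffier, D. Fotakis, G. Mitropoulos, M. Xefteris. What to predict for efficient scheduling on parallel machines. arXiv:2611.13980.
5. N. Bansal, J. Batra. Non-uniform geometric set cover and scheduling on multiple machines. SODA 2021; arXiv:1907.05473.
6. N. Bansal, A. Chakrabarti, A. Epstein, B. Schieber. A quasi-PTAS for unsplittable flow on line graphs. STOC 2006.
7. N. Bansal, K. Pruhs. The geometry of scheduling. SIAM J. Comput., 2014.
8. J. Batra, N. Garg, A. Kumar, T. Mömke, A. Wiese. New approximation schemes for unsplittable flow on a path. SODA 2015.
9. M. Cheung, J. Mestre, D. Shmoys, J. Verschae. A primal-dual approximation algorithm for min-sum single-machine scheduling problems. SIAM J. Discrete Math., 2017.
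10. A. Cristi, M. Mari, A. Wiese. Fixed-parameter algorithms for unsplittable flow cover. STACS 2020.
11. I. Dinur. The PCP theorem by gap amplification. J. ACM, 2007.
12. I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014.
13. W. Höhn, J. Mestre, A. Wiese. How unsplittable-flow-covering helps scheduling with job-dependent cost functions. ICALP 2014; arXiv:1403.1376.
14. W. A. Horn. Some simple scheduling algorithms. Naval Res. Logist. Quart., 1974.
15. D. Lokshtanov, M. S. Ramanujan, S. Saurabh, M. Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. SODA 2020.
16. B. Moseley. Scheduling to approximate minimization objectives on identical machines. ICALP 2019; arXiv:1904.09667.
17. C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. J. Comput. Syst. Sci., 1991.

## A Link Systems from Constraint Systems

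We prove Lemma 4.2 by grouping variables and applying the expander replacement of [17]. We use two facts from [11].

- 3SAT with $s$ clauses reduces in polynomial time to a binary constraint system over a constant alphabet with $t=\tilde O(s)$ constraints. The system is satisfiable if the formula is. Otherwise every assignment violates at least $\eta_1t$ constraints, for a constant $\eta_1>0$.
- For a constant $h>0$, one can construct in polynomial time, on any number of vertices, a bounded-degree graph in which every set $S$ of at most half the vertices has at least $h|S|$ outgoing edges.

**Construction.** Put $r=\lceil t^{1/3}\rceil$, and split the at most $2t$ variables into $r$ nearly equal *blocks*. Group the constraints by the blocks of their two variables. Split each group into *chunks* of $\lceil t/r^2\rceil$ constraints, the last one possibly smaller. There are at most $2r^2$ chunks.

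Each chunk becomes a node. Its labels are the assignments to its one or two blocks that satisfy all its constraints, so $q=2^{O(t/r)}$ suffices. If a chunk has no label, the formula is unsatisfiable and we stop.

For each block, place an expander on the chunks that involve it. Encode the assignments to the block as numbers in $[q]$. An edge whose ends assign $\alpha$ and $\alpha'$ to the block gives two links, with port values $(\alpha,\,q+1-\alpha')$ and $(q+1-\alpha,\,\alpha')$. Both are satisfied exactly when $\alpha=\alpha'$. Nodes without ports are omitted, and receive arbitrary labels in the analysis. The degree is bounded and $L=O(r^2)$.

**Analysis.** A satisfying assignment gives a labeling that satisfies every link.

Conversely, given a labeling, assign to each block its most frequent value among the chunks that involve it. Suppose $y$ chunks disagree with this assignment on some block. Every other value of a block is held by at most half of that block's chunks. By expansion, at least $hy/2$ edges join unequal values, and each such edge gives a violated link.

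Every violated constraint lies in a disagreeing chunk. So if the formula is unsatisfiable, then $y\ge\eta_1t/\lceil t/r^2\rceil=\Omega(r^2)$, and a constant fraction of the links is violated. This proves the first statement.

For the second, start from a binary constraint system on $k$ variables over an alphabet $\Sigma$, as in PIH, with $t\le k^2$ constraints. Make each variable a block and each constraint a chunk. The same argument gives a constant gap, with $L=O(t)=O(k^2)$ and $q=|\Sigma|^2$. ∎
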